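# Incremental vs. One-Shot Proofs from Random Oracles: Valiant's Conjecture and Tight Bounds for Nondeterministic Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In incrementally verifiable computation (IVC), a prover executes $T$ steps and updates a proof after each one, using only the previous proof, the current state, and the witness for the current step. A random oracle gives short proofs of knowledge when the prover holds the whole computation at once, and Valiant conjectured in 2008 that it does not suffice for IVC. Hall-Andersen and Nielsen confirmed this for schemes that are zero knowledge, and for schemes that can recognize their own fresh oracle queries.

We prove the conjecture for proofs of knowledge of nondeterministic computation, with neither restriction. If one-way functions exist, then every IVC scheme in the random oracle model with a black-box extractor needs proofs of length $\Omega(\min\{T,\sqrt{T\ell}\})-O(\lambda)$, where $\ell$ is the witness length per step and $\lambda$ is the security parameter. This is tight up to a factor of $\mathrm{poly}(\lambda)$. It holds even with a trusted setup, a verifier running in time $\mathrm{poly}(T)$, and an extractor that rewinds the prover and programs the oracle. Assuming indistinguishability obfuscation, it extends to non-black-box extractors with auxiliary input.

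We also show that, under subexponential DDH, fully succinct IVC in the random oracle model cannot even be sound.

## 1 Introduction

An incrementally verifiable computation scheme certifies a long computation while it runs. At step $i$, the prover receives a witness $w_i$, moves from a state $z_{i-1}$ to a state $z_i$, and replaces its proof $\pi_{i-1}$ with a new proof $\pi_i$. It then forgets $w_i$. The notion was introduced by Valiant [Val08] and generalized to proof-carrying data (PCD) by Chiesa and Tromer [CT10].

If the prover may keep all the witnesses, a random oracle is enough: Micali's construction [Mic00] is a succinct non-interactive argument of knowledge (SNARK) in the random oracle model [Val08, BCS16]. The standard route from SNARKs to IVC is recursion, in which each step proves that the previous proof was accepted [Val08, BCCT13]. In the random oracle model, that statement involves the oracle, and Micali's construction cannot prove it. Valiant therefore worked in a nonstandard model, where the hash function is both a random oracle and a small circuit. He conjectured that the standard model would not suffice.

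Later constructions have changed the model or added assumptions. IVC exists relative to signed or low-degree oracles [CT10, CCS22, MMZ25]. Against efficient adversaries, it exists for deterministic computation under LWE [PP22, DGKV22], and for nondeterministic computation under subexponential obfuscation and LWE [DJJ+25]. The last of these works notes that no construction for nondeterministic computation is known in the random oracle model.

There are two main negative results. Barbara, Chiesa and Guan [BCG24] show that succinct arguments cannot prove general statements about the oracle. This rules out generic recursion, but not other constructions. Hall-Andersen and Nielsen [HN23] prove the conjecture, under cryptographic assumptions, for schemes that receive their witness incrementally and have one of two extra properties. Either the scheme is zero knowledge, or it can tell with non-negligible probability whether an oracle query was made earlier in the construction of the proof. Neither property is part of the definition of IVC.

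**Question 1.1 ([Val08, HN23]).** Does IVC for nondeterministic computation exist in the random oracle model?

**Streaming provers.** An IVC prover is a one-pass streaming algorithm whose memory is the current proof. Low-memory provers have been studied in their own right [BHRRS20, BBHV22], which suggests a quantitative question.

**Question 1.2.** What is the best tradeoff between the memory of a one-pass prover and the length of its final proof?

For proofs of knowledge, we answer Question 1.1 in the negative and resolve Question 1.2 up to a factor of $\mathrm{poly}(\lambda)$.

### 1.1 Our results

We begin with the definitions. A *step function* is a circuit $f\colon [T]\times\{0,1\}^n\times\{0,1\}^\ell\to\{0,1\}^n$ together with a start state $z_0$. A witness $w=(w_1,\dots,w_T)$ defines states $z_i=f(i,z_{i-1},w_i)$, and we write $f^*(w)=z_T$. A state is *reachable* if it lies in the image of $f^*$. Step functions make no oracle queries, and all parameters are polynomially bounded in $\lambda$.

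**Definition 1.3 (IVC).** An $(s,s')$-IVC scheme consists of three randomized algorithms. Each receives $\lambda$ and $f$, runs in time $\mathrm{poly}(\lambda,|f|,T)$, and has access to a random oracle $H\colon\{0,1\}^*\to\{0,1\}^\lambda$. The algorithm $\mathsf{Setup}$ outputs a string $\mathsf{crs}$. Starting from an empty $\pi_0$, the algorithm $\mathsf{Prove}(\mathsf{crs},i,z_{i-1},\pi_{i-1},w_i)$ outputs $\pi_i$. The algorithm $\mathsf{Verify}(\mathsf{crs},z_T,\pi_T)$ accepts or rejects. We require:

1. (length) $\pi_i\in\{0,1\}^s$ for $1\le i<T$, and $\pi_T\in\{0,1\}^{s'}$, where $s'\le s$;
2. (completeness) for every $w$, the honest execution is accepted with probability at least $0.99$.

Anything else that the prover carries between steps is counted as part of $\pi_i$. We do not require fast verification, or that intermediate proofs can be verified at all.

A *cheating prover* receives $\mathsf{crs}$, queries $H$, and outputs a pair $(z,\pi)$. It is *convincing* if $\mathsf{Verify}$ accepts with probability at least $2/3$.

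**Definition 1.4 (Black-box knowledge soundness).** A scheme is *black-box knowledge sound* if for every polynomial $t$ there are a polynomial-size extractor $E$ and a polynomial $p$ such that the following holds for all large $\lambda$, all $f$, and every convincing deterministic prover $P^*$ of size $t(\lambda)$. The extractor receives $f$ and may run and rewind $P^*$, choosing $\mathsf{crs}$ and all oracle answers itself. With probability at least $1/p(\lambda)$, it outputs $w$ such that $f^*(w)$ is a state that $P^*$ output in one of these runs.

This definition is deliberately weak. It is implied by the usual definitions with straight-line or rewinding extractors, including those that program the oracle or use a trapdoor for the setup.

**Our main results.** Our first theorem says that memory times proof length must be at least about the total witness length.

**Theorem 1.** *Assume that one-way functions exist. For all polynomially bounded $T$ and $\ell$, there is a family of step functions with $n=\lambda$ and size $\mathrm{poly}(\lambda,\ell)$ for which no $(s,s')$-IVC scheme is black-box knowledge sound if*
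$$T\ge 200(s'+\lambda)\qquad\text{and}\qquad T\ell\ge 400\,(s'+\lambda)(s+2\lambda).\tag{1}$$

Some assumption is necessary. If $\mathsf P=\mathsf{NP}$, then the verifier and the extractor can find witnesses themselves, and empty proofs suffice. Since $s'\le s$, we obtain the following.

**Corollary 1.5 (Valiant's conjecture for proofs of knowledge).** *If one-way functions exist, then a black-box knowledge sound IVC scheme for the family in Theorem 1 has $s+2\lambda\ge\min\{T/200,\ \sqrt{T\ell}/20\}$ for infinitely many $\lambda$. In particular, for every $\varepsilon>0$, no such scheme for general step functions has proofs of length $T^{1/2-\varepsilon}\cdot\mathrm{poly}(\lambda,|f|)$.*

PCD on a path is IVC, so the corollary applies to PCD as well. In fact, Theorem 1 rules out a single round of proof merging. Suppose that a prover stores one proof of length $s_0$ per step, along with the states, and finally merges them into one proof of length $s_0$. Then $s=T(s_0+\lambda)$ and $s'=s_0$, so (1) holds once $T\ge200(s_0+\lambda)$ and $\ell\ge 800(s_0+\lambda)^2$.

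**Extensions of Theorem 1.** Some definitions of IVC let the extractor depend on the code of the prover, and give both a common auxiliary input. Micali's SNARK satisfies this requirement for every auxiliary input that is independent of the oracle. Short incremental proofs do not.

**Theorem 2.** *Assume that one-way functions and indistinguishability obfuscation exist. Then Theorem 1 also holds for non-black-box knowledge soundness with auxiliary input (Definition 5.1).*

We can also drop extraction altogether. Call a scheme *sound* if no prover making polynomially many queries gets an unreachable state accepted with probability $2/3$. As usual in the pure random oracle model, the running time of the prover is not bounded.

**Theorem 3.** *Assume a $\kappa$-hard rerandomizable commitment with $n$-bit commitments (Definition 6.1), where $\kappa=\omega(\log\lambda)$. Then there is a family of step functions of size $\mathrm{poly}(n)$ for which no $(s,s')$-IVC scheme with an oracle-free setup is sound if $s\le\kappa/3$ and $T\ge200(s'+n)$. The false statement can be fixed before the setup and the oracle are chosen.*

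Subexponential DDH gives $\kappa=n^{\Omega(1)}$. Taking $n$ to be a large polynomial in $\lambda$ yields the following.

**Corollary 1.6.** *Under subexponential DDH, no IVC scheme with an oracle-free setup and proofs of length $\mathrm{poly}(\lambda,\log|f|,\log T)$ is sound in the random oracle model.*

**A matching construction.** The folklore scheme that buffers witnesses and proves them in batches shows that Theorem 1 is tight.

**Theorem 4.** *For every $B\in[T]$, there is a black-box knowledge sound $(s,s')$-IVC scheme with $s'=\lceil T/B\rceil\,(n+\mathrm{poly}(\lambda))$ and $s=s'+(B-1)\ell$. In particular, one can achieve $s=\min\{T,\sqrt{T\ell}\}\cdot O(n+\mathrm{poly}(\lambda))$.*

Our results leave two cases untreated. They say nothing about deterministic computation, where the prover can recompute the past. They also do not exclude schemes that are sound but not knowledge sound and whose proofs are longer than the threshold in Theorem 3, such as proofs of length $\mathrm{poly}(n,\lambda)$.

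We prove Theorems 1, 2, 3 and 4 in Sections 4, 5, 6 and 7, respectively.

## 2 Techniques

All three lower bounds use one attack, which we describe here in the setting of Theorem 1.

### 2.1 The proof strategy for Theorem 1

We take $f^*$ to be a hash of the witness, so that an efficient extractor must recover exactly the witness that the prover used. We split the computation into $m$ blocks and pick a random block $j$. The cheating prover executes this block in a *sandbox*: it answers the block's oracle queries with a private random function $F$, and the extractor sees none of them.

Suppose that the only thing leaving the sandbox is the pair consisting of a state and a proof. This pair has $s+n$ bits, while the witness of the block has about $T\ell/m$ bits. If the witness is longer, the extractor cannot recover it. We will need $m=O(s'+n)$ for the verifier to accept, and these two constraints give (1).

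The plan of faking the oracle in one part of the computation comes from [HN23], as does the use of hash functions and rerandomizable commitments to build hard computations. The difficulty is that points queried in the sandbox may be queried again outside it.

### 2.2 Keeping the sandbox consistent

**Queries made by later steps.** Later steps may repeat queries of block $j$, and they need the same answers. Keeping a table of the block's queries would leak too much. For example, block $j$ might put a random string $r$ in the proof and query $(r,i)$ exactly when the $i$-th witness bit is $1$. If the next step queries every $(r,i)$, then the extractor learns the witness by noticing which of its answers are ignored.

We therefore discard the table. Before leaving the sandbox, the prover *scouts* the future: it runs the rest of the computation many times with fresh witnesses, still using $F$. From then on, it uses $F$ on the set $S$ of points that the scouts queried. This set depends on the hidden witness only through the short output of the block. Moreover, the real continuation is distributed like one more scout, so it rarely repeats a query of the block outside $S$.

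**Queries made by the verifier.** The verifier uses the real oracle, so it must avoid the faked points. Counting does not help, since the verifier may query points from every block and the scouts add many more. Instead, the prover first *rehearses* the whole procedure, scouts included, with the real oracle and unrelated witnesses. It keeps the real answers on every point seen in a rehearsal.

The input of the verifier has only $s'+n$ bits. Given the entire oracle and the earlier blocks, it is therefore nearly independent of a random block once $m\gg s'+n$. From the verifier's point of view, the sandboxed run is then just one more rehearsal. Any point that it shares with the verifier was probably seen in another rehearsal, and so was not faked.

Learning likely queries by repeated simulation goes back to Impagliazzo and Rudich [IR89]; our use of it is closest to [CKP15]. That a short output hides a random input block is the principle behind [Dru12, BKPRV24].

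**Generalizing to other notions of soundness.** To defeat rewinding, the prover derives the hidden witness pseudorandomly from its view, as in [GK96]. Plain-model barriers to black-box extraction use a similar compression argument [CGKS23]. For Theorem 2, we move the sandbox into an obfuscated auxiliary input, following [BCPR14]. For Theorem 3, we replace the state leaving the sandbox with a false one, and search through all short proofs in the spirit of [GW11].

## 3 Preliminaries

### 3.1 Basic notation

We write $[m]=\{1,\dots,m\}$ and use $\Delta$ for statistical distance. All algorithms are clocked, so their bounds on time, queries and output length hold for every input and oracle. In particular, we may treat the oracle as a function on a finite domain. Cryptographic assumptions are made against non-uniform circuits.

### 3.2 Two probabilistic facts

**Fact 3.1.** *Let $A_0,\dots,A_R$ be independent and identically distributed random sets, and let $X$ be a fixed set of size at most $q$. Then $\Pr[X\cap A_0\not\subseteq A_1\cup\dots\cup A_R]\le q/(R+1)$.*

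*Proof.* Fix $x\in X$. The $R+1$ events "$A_i$ is the only set containing $x$" are disjoint and equally likely. Take a union bound over $x$. ∎

**Fact 3.2.** *Let $Z,\rho_1,\dots,\rho_m$ be independent, and let $Y$ be a jointly distributed random variable with at most $2^\sigma$ values. Put $Z_j=(Z,\rho_1,\dots,\rho_{j-1})$, and let $\rho'_j$ be a copy of $\rho_j$ that is independent of all these variables. Then*
$$\frac1m\sum_{j=1}^m\Delta\big((Z_j,Y,\rho_j),\,(Z_j,Y,\rho'_j)\big)\le\sqrt{\frac{\sigma}{2m}}.$$

*Proof.* Let $I_j=I(\rho_j;Z_j,Y)=I(\rho_j;Y\mid Z_j)$. By Pinsker's inequality, the $j$-th distance is at most $\sqrt{I_j/2}$. By the chain rule, $\sum_jI_j\le\sigma$. The claim follows by concavity of the square root. ∎

### 3.3 Cryptographic tools

**Fact 3.3 (Hash chains [Rom90, Sho00]).** *Assume that one-way functions exist. For all polynomially bounded $T$ and $\ell$, there is an efficiently samplable distribution $\mathcal F$ over step functions with $n=\lambda$ and size $\mathrm{poly}(\lambda,\ell)$ such that $f^*$ is target collision resistant. That is, a polynomial-size adversary that chooses $w$ and then receives $f\gets\mathcal F$ finds $w'\ne w$ with $f^*(w')=f^*(w)$ only with negligible probability.*

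Concretely, $f(i,z,w_i)=h(z\oplus M_{\nu(i)},w_i)$. Here $h$ is a universal one-way hash function, $M_0,\dots,M_{\lfloor\log T\rfloor}$ are random masks, and $2^{\nu(i)}$ is the largest power of two dividing $i$.

One-way functions also give pseudorandom functions (PRFs) [GGM86, HILL99]. These can be made *puncturable* (see [SW14]): for any point $v$ fixed in advance, there is a punctured key that evaluates the function everywhere except at $v$, and the value at $v$ is pseudorandom given that key. An *indistinguishability obfuscator* preserves the function computed by a circuit, and maps equivalent circuits of equal size to computationally indistinguishable distributions.

**Fact 3.4 (SNARKs [Mic00, Val08, BCS16]).** *In the random oracle model, satisfiability of polynomial-size circuits has a non-interactive argument with perfect completeness, a polynomial-time prover and verifier, and proofs of a fixed length $\mathrm{poly}(\lambda)$. It has a polynomial-time extractor with the following guarantee. If an adversary makes polynomially many queries and outputs a circuit and a proof, then, except with negligible probability, either the verifier rejects or the extractor computes a satisfying assignment from the adversary's output and its list of queries and answers.*

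## 4 Short Incremental Proofs Cannot Be Proofs of Knowledge

In this section we prove Theorem 1. We state the attack for a general class of protocols, so that we can reuse it later.

An *$m$-stage protocol* consists of oracle algorithms $\mathsf{Setup},P_1,\dots,P_m,\mathsf{Verify}$ and a fixed string $y_0$. After $\mathsf{Setup}$ outputs $\mathsf{crs}$, stage $i$ computes $y_i=P_i(\mathsf{crs},y_{i-1};\rho_i)$ using independent coins $\rho_i$. Finally, $\mathsf{Verify}$ receives $(\mathsf{crs},y_m)$. Let $q\ge1$ bound the number of queries made by $\mathsf{Setup}$, by $\mathsf{Verify}$, and by all the stages together.

Given $j$, a *continuation from $y$* is an execution of $P_{j+1},\dots,P_m$ on $y$ with fresh coins.

**Algorithm 4.1 (The sandbox attack).**

*Given:* $\mathsf{crs}$, the oracle $H$, and an independent private random function $F$. Set $R=100q$.

*Operation:*

1. **Prefix.** Choose $j\in[m]$ uniformly. Run $P_1,\dots,P_{j-1}$ with oracle $H$ and coins $\rho_1,\dots,\rho_{j-1}$ to obtain $y_{j-1}$.
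2. **Rehearsals.** Repeat $R$ times with oracle $H$: run $P_j$ on $y_{j-1}$ with fresh coins, and then run $R$ continuations from its output. Let $K$ be the set of points queried in Steps 1 and 2. Let $F_K$ be the oracle that equals $H$ on $K$ and $F$ elsewhere.
3. **Hidden stage.** Compute $y_j=P_j(\mathsf{crs},y_{j-1};\rho_j)$ with oracle $F_K$.
4. **Scouting.** Run $R$ continuations from $y_j$ with oracle $F_K$. Let $S$ be the set of points that they query.
5. **Finish.** Run one continuation from $y_j$, with coins $\rho_{j+1},\dots,\rho_m$. Answer queries in $S$ by $F_K$ and all other queries by $H$. Output the result $y_m$.

The attack records the answers of $H$ and never asks $H$ the same query twice. It makes $O(q^3)$ queries to $H$, and none of them in Steps 3 and 4. The following is immediate from its description.

**Observation 4.2.** *The coins $\rho_j$ are used only in Step 3, and Steps 4 and 5 depend on them only through $y_j$.*

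Our main technical lemma says that the verifier rarely notices the sandbox.

**Lemma 4.3 (Sandbox lemma).** *Suppose that an $m$-stage protocol is accepted with probability at least $0.99$, that $y_m$ has $\sigma'$ bits, and that $m\ge200\sigma'$. Then $\mathsf{Verify}^H$ accepts the output of Algorithm 4.1 with probability at least $0.91$.*

We defer the proof to Section 4.1 and first deduce the theorem.

*Proof of Theorem 1.* Let $\mathcal F$ be as in Fact 3.3, and fix an $(s,s')$-IVC scheme satisfying (1). Put $m=200(s'+\lambda)$. Split $[T]$ into $m$ consecutive blocks, each with at least $B=\lfloor T/m\rfloor$ steps. Since $T\ge m$, we have $B\ge T/(2m)$, and so (1) gives
$$B\ell\ge s+2\lambda.\tag{2}$$

For each $f$, we obtain an $m$-stage protocol. Stage $i$ chooses uniform witnesses for block $i$, runs $\mathsf{Prove}$ on its steps, and outputs the resulting state and proof. Thus $\rho_i$ consists of the witnesses and the coins of $\mathsf{Prove}$ for block $i$. The string $y_m$ has $s'+\lambda$ bits, and every $y_i$ has at most $2^{s+\lambda}$ possible values.

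**Defining the cheating prover.** Let $\theta$ be a random tape containing $j$ and all coins of Algorithm 4.1, except for the witnesses used in Step 3. Let the *view* $v$ consist of $\mathsf{crs}$ and the answers received in Steps 1 and 2, encoded as a string of fixed length. Let $\Phi$ be a second private random function. The prover $P^*$ runs Algorithm 4.1 with tape $\theta$, using $u=\Phi(v)$ as the witnesses in Step 3.

In a single run, $u$ is uniform and independent of everything before it. By Lemma 4.3, $P^*$ is accepted with probability at least $0.91$, on average over $(\theta,F,\Phi)$.

In any run, however the queries are answered, the output state is $f^*(w[u])$. Here $w[u]$ is the witness that has $u$ in block $j$ and takes its other blocks from the coins in $\theta$ for Steps 1 and 5.

**Arguing that extraction fails.** Let $E$ be an extractor of polynomial size $t_E$, and draw $f\gets\mathcal F$. At most $t_E$ distinct views arise while $E$ interacts with $P^*$. We may sample $\Phi$ lazily by drawing independent uniform strings $u_1,\dots,u_{t_E}$ in advance, and assigning $u_k$ to the $k$-th distinct view. If $E$ succeeds with output $w$, then for some $k$ one of the following events occurs.

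1. *$w\ne w[u_k]$ and $f^*(w)=f^*(w[u_k])$.* The string $w[u_k]$ is chosen independently of $f$, and the experiment can be simulated efficiently by sampling $F$ lazily. By Fact 3.3, this event has negligible probability.
2. *$w=w[u_k]$.* Fix all randomness other than $u_k$. The interaction up to the first appearance of the $k$-th view does not depend on $u_k$. By Observation 4.2, the rest of the interaction depends on $u_k$ only through the string $y_j$ computed at that view. Hence $w$ takes at most $2^{s+\lambda}$ values as $u_k$ varies. By (2), this event has probability at most $2^{s+\lambda-B\ell}\le2^{-\lambda}$.

A union bound over $k$ shows that $E$ succeeds with negligible probability.

**Making the prover efficient.** Replace $F$ and $\Phi$ by PRFs with independent keys. Both acceptance and successful extraction can be tested efficiently given oracle access to $F$ and $\Phi$. So, for large $\lambda$, the acceptance probability is at least $0.9$ and the extraction probability remains negligible, on average over $f$, $\theta$ and the keys.

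For each choice of these, $P^*$ is a deterministic circuit whose size is a polynomial independent of $E$. By Markov's inequality, $P^*$ is convincing with probability at least $0.7$ over the choice. For every polynomial $p$, only a negligible fraction of choices let $E$ succeed with probability $1/p(\lambda)$ or more. Some choice therefore violates Definition 1.4. ∎

### 4.1 Proof of Lemma 4.3

The *real experiment* runs $\mathsf{Setup}^H$, Algorithm 4.1, and $\mathsf{Verify}^H$. The *ideal experiment* is the same, except that a single random oracle $G$ replaces both $H$ and $F$. In the ideal experiment, $y_m$ is the output of the honest protocol with coins $\rho_1,\dots,\rho_m$. It is therefore accepted with probability at least $0.99$.

In either experiment, let $\Gamma$, $Q$, $C$ and $U$ be the sets of points queried by $\mathsf{Setup}$, Step 3, Step 5 and $\mathsf{Verify}$, respectively. Each has size at most $q$. Define the events
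$$\mathcal B_1:\ \Gamma\cap(Q\cup S)\not\subseteq K,\qquad \mathcal B_2:\ Q\cap C\not\subseteq S,\qquad \mathcal B_3:\ U\cap(Q\cup S)\not\subseteq K,$$
and let $\mathcal B$ be their union.

**Claim 4.4.** *The event "$\mathsf{Verify}$ accepts and $\mathcal B$ does not occur" has the same probability in both experiments.*

*Proof.* A transcript consists of all coins, queries and answers. In the real experiment, the points answered by $F$ are those of $(Q\cup S)\setminus K$. The points answered by $H$ are those of $\Gamma\cup K\cup(C\setminus S)\cup U$. If $\mathcal B$ does not occur, these two sets are disjoint, so each point has a single answer.

Consider a transcript that avoids $\mathcal B$ and contains $d$ distinct points. In either experiment, its probability is the probability of its coins times $2^{-\lambda d}$. Summing over the accepting transcripts proves the claim. ∎

**Claim 4.5.** *In the ideal experiment, $\Pr[\mathcal B]\le0.08$.*

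*Proof.* Let $Z$ consist of $G$ and the coins of $\mathsf{Setup}$, and put $Z_j=(Z,\rho_1,\dots,\rho_{j-1})$. Let $A_1,\dots,A_R\subseteq K$ be the sets of points queried by the $R$ rehearsals, and put $A_0=Q\cup S$. Steps 3 and 4 together perform the same procedure as one rehearsal. Hence, given $j$ and $Z_j$, the sets $A_0,\dots,A_R$ are independent and identically distributed.

*The event $\mathcal B_1$.* Given $j$ and $Z_j$, the set $\Gamma$ is fixed. Fact 3.1 gives $\Pr[\mathcal B_1]\le q/(R+1)\le0.01$.

*The event $\mathcal B_2$.* Given $j$, $Z_j$ and $\rho_j$, both $Q$ and $y_j$ are fixed. The set $C$ and the query sets of the $R$ continuations in Step 4 are independent and identically distributed. Fact 3.1 gives $\Pr[\mathcal B_2]\le0.01$.

*The event $\mathcal B_3$.* Fix $j$. The sets involved have the following dependencies:

- $U$ is determined by $Z_j$, $y_m$, and the coins of $\mathsf{Verify}$;
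- $A_0$ is determined by $Z_j$, $\rho_j$, and the coins of Step 4;
- $K$ and $A_1,\dots,A_R$ are determined by $Z_j$ and the coins of Step 2.

The coins of $\mathsf{Verify}$, Step 4 and Step 2 are independent of one another and of $(Z_j,y_m,\rho_j)$. So the indicator of $\mathcal B_3$ is a randomized function of this triple.

Apply that function to $(Z_j,y_m,\rho'_j)$ instead, where $\rho'_j$ is an independent copy of $\rho_j$. Condition on $Z_j$, $y_m$, and the coins of $\mathsf{Verify}$. Now $U$ is fixed, while $A_0,\dots,A_R$ are still independent and identically distributed. By Fact 3.1, the event has probability at most $0.01$. Therefore
$$\Pr[\mathcal B_3\mid j]\le0.01+\Delta\big((Z_j,y_m,\rho_j),\,(Z_j,y_m,\rho'_j)\big).$$

The joint distribution of $(Z,\rho_1,\dots,\rho_m,y_m)$ does not depend on $j$. Averaging over $j$ and applying Fact 3.2 gives $\Pr[\mathcal B_3]\le0.01+\sqrt{\sigma'/(2m)}\le0.06$. Adding the three bounds proves the claim. ∎

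By the two claims, the real experiment accepts with probability at least $0.99-0.08=0.91$. This proves Lemma 4.3. ∎

## 5 Extractors That See the Prover's Code

In this section we prove Theorem 2.

**Definition 5.1.** A scheme is *non-black-box knowledge sound with auxiliary input* if for every polynomial-size deterministic prover $P^*$ there are a polynomial-size extractor $E$ and a polynomial $p$ such that the following holds for all large $\lambda$. Fix any $f$ and $\mathsf{aux}$ for which $P^*(f,\mathsf{aux},\cdot)$ is convincing. Sample $H$ and $\mathsf{crs}$, and let $z$ be the state that $P^*$ outputs. Given $f$, $\mathsf{aux}$, the coins of $\mathsf{Setup}$, and access to $H$, the extractor outputs $w$ with $f^*(w)=z$ with probability at least $1/p(\lambda)$.

*Proof of Theorem 2.* Take the efficient prover from the proof of Theorem 1, with $\Phi$ a puncturable PRF. Let $D$ be the circuit that maps a view $v$ to the output $y_j$ of Step 3 with witnesses $\Phi(v)$. It has $f$, $\theta$ and both PRF keys hardwired.

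Let $\mathsf{aux}$ consist of $\theta$, the key of $F$, and an obfuscation of a suitably padded $D$. The prover $P^*$ runs Algorithm 4.1, using the obfuscated circuit for Step 3. It behaves exactly as before, so it is convincing with probability at least $0.7$ over $(f,\mathsf{aux})$.

Now fix an extractor $E$ and consider the extraction experiment, with $H$ sampled lazily. The view $v$ is determined by $f$, $\theta$, $H$ and the coins of $\mathsf{Setup}$. It can therefore be sampled before the key of $\Phi$. We make two changes.

1. Replace $D$ by the equivalent circuit that holds the key of $\Phi$ punctured at $v$ and has the value $y_j=D(v)$ hardwired.
2. Compute this hardwired value from a uniform string $u$ instead of $\Phi(v)$.

Success of $E$ can be tested efficiently. So its probability changes negligibly, first by the security of the obfuscator and then by that of the punctured key.

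In the final experiment, $z=f^*(w[u])$, where $w[u]$ is independent of $f$. By Fact 3.3, $E$ outputs a different preimage of $z$ only with negligible probability. Its inputs depend on $u$ only through $y_j$, so by (2) it outputs $w[u]$ with probability at most $2^{-\lambda}$.

Thus $E$ succeeds with negligible probability on average over $(f,\mathsf{aux})$. As before, Markov's inequality gives a choice that violates Definition 5.1. ∎

## 6 Lower Bound for Soundness Without Extraction

In this section we prove Theorem 3.

**Definition 6.1.** A *$\kappa$-hard rerandomizable commitment* is a distribution over keys $\mathsf{ck}$. Each key determines disjoint sets $C_0,C_1\subseteq\{0,1\}^n$ and distributions $D_0,D_1$ supported on them. It contains an element $c_0\in C_0$ and a circuit $\mathsf{Rerand}$ of size $\mathrm{poly}(n)$. We require:

1. $\mathsf{Rerand}(c,r)\in C_b$ for every $b$, every $c\in C_b$, and every $r$;
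2. for $c\in C_0$ and uniform $r$, $\mathsf{Rerand}(c,r)$ is within statistical distance $0.01$ of $D_0$;
3. no circuit of size $2^\kappa$ distinguishes $(\mathsf{ck},D_0)$ from $(\mathsf{ck},D_1)$ with advantage more than $0.1$.

For example, let $g$ and $h$ be random generators of a group of prime order, and let $D_b$ be uniform on $C_b=\{(g^a,h^ag^b)\}_a$. Let $c_0=(1,1)$, and let $\mathsf{Rerand}$ multiply by $(g^r,h^r)$ for a sufficiently long integer $r$. Subexponential DDH gives $\kappa=n^{\Omega(1)}$.

*Proof of Theorem 3.* Draw $\mathsf{ck}$, and let $z_0=c_0$ and $f(i,z,w_i)=\mathsf{Rerand}(z,w_i)$. Every reachable state lies in $C_0$. View the scheme as a $T$-stage protocol, with one step and a uniform witness per stage. Since $T\ge200(s'+n)$, Lemma 4.3 applies.

**The value of a state.** Let $\omega$ consist of $\mathsf{ck}$, $\mathsf{crs}$, the function $F$, and all coins and answers of Steps 1 and 2. The setup makes no queries, so given $\omega$ the oracle $H$ is uniform outside $K$.

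Let $\mathrm{val}(\omega,z,\pi)$ be the probability that $\mathsf{Verify}$ accepts when Steps 4 and 5 are run from $y_j=(z,\pi)$. This probability is over $H$ outside $K$ and the coins of Step 4, Step 5 and $\mathsf{Verify}$. Put
$$M(\omega,z)=\max_\pi\,\mathrm{val}(\omega,z,\pi).$$

In Algorithm 4.1, the pair $y_j=(z_j,\pi_j)$ is a function of $\omega$ and $\rho_j$. So Lemma 4.3 gives $\mathbb E[M(\omega,z_j)]\ge0.91$. Given $\omega$, the state $z_j$ is within distance $0.01$ of $D_0$. Hence $\mathbb E_{\omega,\,z\gets D_0}[M(\omega,z)]\ge0.9$.

**False states have high value.** Consider the following distinguisher on input $(\mathsf{ck},z)$. It samples the rest of $\omega$, with $F$ sampled lazily. For each of the at most $2^s$ proofs $\pi$, it estimates $\mathrm{val}(\omega,z,\pi)$ using $O(s+1)$ independent trials. The trials share $F$ but resample $H$ outside $K$. It accepts with probability equal to the largest estimate.

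By Hoeffding's inequality and a union bound, with probability at least $0.99$ all estimates are accurate to within $0.01$. So the acceptance probability is within $0.02$ of the expectation of $M(\omega,z)$. Including table lookups for $F$, the distinguisher has size $2^{2s}\,\mathrm{poly}(\lambda)$. This is at most $2^\kappa$ for large $\lambda$, because $s\le\kappa/3$ and $\kappa=\omega(\log\lambda)$. By Definition 6.1,
$$\mathbb E_{\omega,\,z\gets D_1}[M(\omega,z)]\ge0.9-0.02-0.1-0.02>2/3.$$

**Defining the cheating prover.** The prover runs Steps 1 and 2. In place of Step 3, it draws $z\gets D_1$ and chooses $\pi$ to maximize $\mathrm{val}(\omega,z,\pi)$, which requires no queries to $H$. It then runs Steps 4 and 5 from $(z,\pi)$.

This prover makes polynomially many queries and is accepted with probability more than $2/3$. Its final state is obtained by rerandomizing $z$, so it lies in $C_1$ and is unreachable. That state depends only on $\mathsf{ck}$, $j$, $z$ and the witnesses of Step 5, all of which can be drawn before $\mathsf{crs}$ and $H$. By averaging, we can fix them. ∎

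## 7 A Construction Matching the Lower Bound

*Proof of Theorem 4.* There is no setup. Split $[T]$ into $\lceil T/B\rceil$ consecutive blocks of at most $B$ steps. For every completed block, the proof contains the block's final state and a SNARK (Fact 3.4) for the circuit checking that the block's witnesses lead from the previous state to this one. The proof also contains the witnesses of the current incomplete block.

When a block ends, the prover computes its SNARK and erases its witnesses. The verifier checks every SNARK, and checks that the last state is $z_T$. Completeness and the stated values of $s$ and $s'$ are immediate.

The extractor runs the cheating prover once on a lazily sampled oracle and applies the extractor of Fact 3.4 to each block. By a union bound over the blocks, except with negligible probability, either the verifier rejects or every extraction succeeds. In the latter case, the extracted witnesses concatenate to a string $w$ with $f^*(w)=z_T$.

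Finally, take $B=1$ if $\ell>T$, and $B=\lfloor\sqrt{T/\ell}\rfloor$ otherwise. In the second case, $B\ell\le\sqrt{T\ell}$ and $T/B\le2\sqrt{T\ell}$. This gives the claimed bound on $s$. ∎
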